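\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\title[Forbidden loci of general forms]{Forbidden loci of general forms and the Carlini--Catalisano--Oneto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The forbidden locus of a form consists of the linear forms that occur in none of its minimal Waring decompositions. Carlini, Catalisano and Oneto conjectured that it is never empty, and Flavi found a counterexample, the cube of a ternary quadric. We show that the conjecture fails even for general forms, in any number $n+1\ge3$ of variables. For large $d$, a general form of degree $d$ has empty forbidden locus if and only if $\binom{n+d}{n}\equiv 1 \pmod{n+1}$. For ternary forms we decide every degree: the locus is empty exactly for $d=9,12,15,\dots$.
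\end{abstract}

\maketitle

\section{Introduction}

When the minimal decompositions of a form as a sum of powers move in a family, one has some freedom in choosing the first summand. This paper is about when that freedom is complete. We (i) determine the large degrees in which every linear form occurs in a minimal decomposition of a general form, (ii) solve the same problem in all degrees for ternary forms, and (iii) bound the dimension of the set of exceptional forms.

All varieties are complex, and ``general'' refers to the Zariski topology.

\subsection{Waring loci of general forms}

Let $V$ be a vector space of dimension $n+1$, let $d\ge2$, and put $N=\dim S^dV=\binom{n+d}{n}$. The \emph{rank} of $F\in S^dV$ is the least $r$ such that $F=v_1^d+\dots+v_r^d$ with $v_i\in V$. The \emph{Waring locus} $\cW(F)\subset\PP V$ is the set of all points $[v_i]$ occurring in such expressions of minimal length. Its complement is the \emph{forbidden locus} of $F$.

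Counting parameters shows that, for $d\ge5$, the Waring locus of a general form can be dense only if $N\equiv1\pmod{n+1}$. Our first result says that in large degree it is then the whole of $\PP V$.

\begin{theorem}\label{thm:general}
For every $n\ge2$ there is an integer $d_0(n)$ with the following property. For $d\ge d_0(n)$, a general $F\in S^dV$ has empty forbidden locus if and only if
\[
\binom{n+d}{n}\equiv1\pmod{n+1}.
\]
\end{theorem}

The congruence holds whenever $(n+1)!$ divides $d$, so it has infinitely many solutions for each $n$. For $n=2$ it says that $3$ divides $d$, and we can treat the small degrees as well.

\begin{theorem}\label{thm:ternary}
A general ternary form of degree $d\ge2$ has empty forbidden locus if and only if $3$ divides $d$ and $d\ge9$.
\end{theorem}

The difficulty lies in the order of the quantifiers. The linear form is chosen after $F$, and as it moves to a special position the other summands may collide. To control this, suppose $N=(n+1)k+1$, fix $0\ne\ell\in V$, and consider
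\[
\psi_\ell\colon V^k\longrightarrow U_\ell:=S^dV/\CC\ell^d,\qquad (v_1,\dots,v_k)\longmapsto v_1^d+\dots+v_k^d .
\]
Both spaces have dimension $(n+1)k$. Let $B_\ell\subset U_\ell$ be the set of points whose fibre has no isolated point. It contains the complement of the image of $\psi_\ell$.

\begin{lemma}[Main Lemma]\label{lem:main}
Suppose $N=(n+1)k+1$.
\begin{enumerate}
\item\label{it:high} If $n\ge3$, $c\ge1$, and $d$ is sufficiently large in terms of $n$ and $c$, then $\codim B_\ell>c$.
\item\label{it:plane} If $n=2$ and $d\ge9$, then $\codim B_\ell>2$.
\end{enumerate}
\end{lemma}

Since $[\ell]$ depends on $n$ parameters, a general form avoids all the sets $B_\ell$ as soon as their codimension exceeds $n$. To prove \ref{it:high} we use forms supported on planes which have two decompositions of different lengths. In a linear combination of such forms, a few coefficients may vanish. We make up for the lost summands by switching other terms to their longer decompositions. This gives a linear space that meets $B_\ell$ in high codimension. In $\PP^2$ there is no room for several such forms. Part \ref{it:plane} uses just one, together with a local study of a tangential projection.

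\subsection{Background and history}

Waring loci and forbidden loci were introduced by E.~Carlini, M.~V.~Catalisano and A.~Oneto \cite{CCO}. They computed these loci for quadrics, monomials, binary forms and plane cubics. In particular, a general binary form has forbidden points in every degree $d\ge 2$ \cite[Thm~3.5]{CCO}, so the hypothesis $n\ge2$ above is needed. Their examples led to the following conjecture, in which a form is written in its essential variables.

\begin{conjecture}[{\cite[\S5.1]{CCO}}]\label{conj}
The forbidden locus of a form is nonempty.
\end{conjecture}

The conjecture is discussed in the survey \cite{BCCGO}. Further loci were studied by E.~Ventura \cite{Ven}, by B.~Mourrain and A.~Oneto \cite{MO}, and, for tensors, by A.~Bernardi, A.~Oneto and P.~Santarsiero \cite{BOS}.

Conjecture~\ref{conj} as stated was disproved by C.~Flavi \cite[Rem.~5.33]{Fla}. His example is the sextic $(x^2+y^2+z^2)^3$. It has rank $11$, one more than the generic rank; see also \cite[Cor.~4.19]{KKR}. Its stabiliser has two orbits on $\PP^2$, and he gives a minimal decomposition meeting both. This argument does not apply to a general form, whose stabiliser is finite. As far as we know, it remained open whether the conjecture holds for general forms, and this is the case we address. For $n\ge3$ we do not compute $d_0(n)$, and the smaller degrees remain undecided.

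Two of our tools come from earlier work. The interpolation argument in \S\ref{sec:interp} uses the differential Horace method of J.~Alexander and A.~Hirschowitz \cite{AH95,AH00}; see \cite{BO} for an exposition. The construction in \S\ref{sec:link} is a form of linkage. Linkage and the Cayley--Bacharach property were used to find second decompositions of ternary forms by E.~Angelini and L.~Chiantini \cite{AnC}.

\subsection{A more precise version of Theorem~\ref{thm:general}}

Let $\sigma_r\subset S^dV$ be the closure of the set of forms of rank at most $r$. In four or more variables we obtain the following.

\begin{theorem}\label{thm:precise}
Fix $n\ge3$ and $c\ge1$. If $d$ is sufficiently large and $N=(n+1)k+1$, then there is a closed subset $\Delta\subset S^dV$ of codimension greater than $c$ such that every $F\notin\sigma_k\cup\Delta$ has rank $k+1$ and empty forbidden locus.
\end{theorem}

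\subsection*{Overview}

In \S\ref{sec:red} we deduce the three theorems from the Main Lemma and construct ternary forms with two decompositions. Part \ref{it:high} of the Main Lemma is proved in \S\ref{sec:high}, and part \ref{it:plane} in \S\ref{sec:plane}.

\section{Reduction to the Main Lemma, and linked sets of points}\label{sec:red}

\subsection{Double points}

We identify $(S^dV)^*$ with the space of forms of degree $d$ on $\PP V$, so that $G$ takes the value $G(v)$ on $v^d$. Write $N(d)=\binom{n+d}{n}$ when the degree varies.

The \emph{double point} $2P$ is the subscheme defined by the square of the ideal of $P$. A finite scheme $Z\subset\PP V$ has \emph{maximal rank} in degree $d$ if
\[
h^0(\cI_Z(d))=\max\{0,N(d)-\deg Z\}.
\]
It is \emph{independent} in degree $d$ if $h^1(\cI_Z(d))=0$. Subschemes of an independent scheme are independent, and adding general reduced points preserves maximal rank.

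\begin{theorem}[Alexander--Hirschowitz \cite{AH95}]\label{thm:AH}
For $d\ge5$, a general union of double points of $\PP^n$ has maximal rank in degree $d$. Consequently a general form of degree $d$ has rank $\lceil N/(n+1)\rceil$.
\end{theorem}

Suppose $N=(n+1)k+1$. The points of $V^k$ that are isolated in their $\psi_\ell$-fibres form an open set. On this set $\psi_\ell$ is a quasi-finite map between smooth varieties of equal dimension, and hence is open. Thus $B_\ell$ is closed. It is stable under scaling, so each of its irreducible components is a cone containing $0$. An element $g\in\GL(V)$ carries $B_\ell$ to $B_{g\ell}$, so it suffices to prove the Main Lemma for one convenient $\ell$.

\begin{lemma}\label{lem:etale}
Suppose $N=(n+1)k+1$. Let $v_1,\dots,v_k\in V$ be nonzero, and suppose the forms of degree $d$ singular at all the $[v_i]$ are the multiples of a single form $G$. If $G(\ell)\ne0$, then the class of $\sum c_iv_i^d$ lies outside $B_\ell$ whenever all the $c_i$ are nonzero.
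\end{lemma}

\begin{proof}
After rescaling the $v_i$ we may take $c_i=1$. The image of the differential of $\psi_\ell$ is the image of $\sum v_i^{d-1}V$. The annihilator of this sum consists of the forms singular at the $[v_i]$. So the sum is a hyperplane not containing $\ell^d$, and the differential is bijective.
\end{proof}

\subsection{Proofs of the theorems, assuming the Main Lemma}

Suppose $N=(n+1)k+1$, and let
\[
\mathcal B=\{(F,[\ell])\in S^dV\times\PP V : F \bmod \ell^d\in B_\ell\}.
\]
By homogeneity, $\mathcal B$ is a locally trivial family of closed sets over $\PP V$. So it is closed, of dimension $N+n-\codim B_\ell$. Its projection $\Delta\subset S^dV$ is closed, and
\[
\codim\Delta\ge\codim B_\ell-n .
\]
Let $F\notin\sigma_k\cup\Delta$. For every $\ell\ne0$ we can write $F=\lambda\ell^d+v_1^d+\dots+v_k^d$. Since $F\notin\sigma_k$, we have $\lambda\ne0$ and the decomposition is minimal. Hence $\cW(F)=\PP V$.

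As $\dim\sigma_k<N$, the Main Lemma now gives Theorem~\ref{thm:precise} and the ``if'' parts of Theorems~\ref{thm:general} and~\ref{thm:ternary}.

For the converse, let $d\ge5$ and $r=\lceil N/(n+1)\rceil$. The sum of powers map $V^r\to S^dV$ is dominant. Its general fibre has dimension $e=(n+1)r-N\le n$, so $\dim\cW(F)\le e$ for general $F$. The equality $e=n$ holds only when $N\equiv1\pmod{n+1}$.

It remains to find forbidden points of general ternary forms of degrees $2,3,4$ and $6$. For cubics they form a curve \cite[\S3.4]{CCO}. For $d=2,4,6$ the generic ranks are $3,6,10$. In each case this is the size of the middle catalecticant matrix $C_F$, which is invertible for general $F$. The catalecticant of $\ell^d$ is $yy^{T}$, where $y$ is the vector of monomials of degree $d/2$ in the coordinates of $\ell$. Thus
\[
\det C_{F-\lambda\ell^d}=(1-\lambda\,y^{T}C_F^{-1}y)\det C_F .
\]
If $[\ell]$ lies on the curve $y^{T}C_F^{-1}y=0$, then $C_{F-\lambda\ell^d}$ is invertible for all $\lambda$. So subtracting a multiple of $\ell^d$ never lowers the rank, and $[\ell]$ is forbidden. \qed

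\subsection{Ternary forms with two decompositions}\label{sec:link}

We need two decompositions of the same form, each of whose supports can be taken general.

\begin{lemma}\label{lem:link}
Let $3\le a\le d$, and put $b=d+3-a$ and $p=\binom{a-1}{2}$. Let $s,t$ be positive integers, put $z=s+t-ab$, and assume
\[
s,t\le \tfrac12a(a+3),\qquad t\ge p+1,\qquad z\ge0,\qquad s+z\ge p .
\]
Let $\cU\subset(\PP^2)^s$ and $\cU'\subset(\PP^2)^t$ be dense open sets. Then there are $S\in\cU$ and $T\in\cU'$, consisting of $s+t$ distinct points on a smooth curve of degree $a$, and representatives $v_P\in\CC^3\setminus\{0\}$ of these points, such that
\[
\sum_{P\in S}v_P^d=\sum_{P\in T}v_P^d .
\]
\end{lemma}

\begin{proof}
Shrinking $\cU$ and $\cU'$, we may assume they are stable under permutations and consist of tuples of distinct points.

For $j\le a(a+3)/2$, a general set of $j$ points on a smooth plane curve $C$ of degree $a$ imposes independent conditions on forms of degree $a$. Hence the irreducible variety of pairs $(C,S)$ with $S\in C^j$ dominates $(\PP^2)^j$. We may therefore choose $C$ such that $C^s$ meets $\cU$ and $C^t$ meets $\cU'$. Its genus is $p$.

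Since $t\ge p$, a general $\xi\in\Pic^t(C)$ has a divisor in $\cU'$. Moreover $|\xi|$ has no base point. Indeed $\xi$ is nonspecial, so a base point $P$ would make $K_C-\xi+P$ effective, of degree $2p-1-t\le p-2$. Such $\xi$ form a set of dimension at most $p-1$.

The map
\[
C^s\times C^z\longrightarrow\Pic^t(C),\qquad (S,Z)\longmapsto \cO_C(b)(Z-S)
\]
is dominant, because no nonzero holomorphic differential vanishes at $s+z\ge p$ general points. Choose $(S,Z)$ general, let $\xi$ be its image, and choose $T\in|\xi|$ general. Then $S\in\cU$, $T\in\cU'$, and $S,T,Z$ are pairwise disjoint.

We have $K_C(-d)\cong\cO_C(-b)\cong\cO_C(Z-S-T)$. So $K_C(-d)$ has a meromorphic section $\eta$ whose poles are simple and are exactly the points of $S\cup T$. Fix representatives $v_P$. For every form $G$ of degree $d$, the residue theorem for $G\eta$ reads
\[
\sum_{P\in S\cup T}\gamma_P\,G(v_P)=0,
\]
where the $\gamma_P$ are nonzero and do not depend on $G$. Thus $\sum\gamma_Pv_P^d=0$, and it remains to rescale the $v_P$.
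\end{proof}

\section{Forms in at least four variables}\label{sec:high}

\subsection{Double points on planes}\label{sec:interp}

Let $H=\{x=0\}\subset\PP^n$ be a hyperplane and $Z$ a finite scheme. The \emph{trace} of $Z$ is $Z\cap H$, and the \emph{residual} $\Res Z$ is defined by $\cI_Z:\cI_H$. There is an exact sequence
\begin{equation}\label{eq:horace}
0\to\cI_{\Res Z}(d-1)\to\cI_Z(d)\to\cI_{Z\cap H,H}(d)\to0 .
\end{equation}
A general point of $H$ imposes a new condition on a linear system unless all members contain $H$. So if $A$ is a set of $\alpha$ general points of $H$, then
\begin{equation}\label{eq:simple}
h^0(\cI_{Z\cup A}(d))=\max\bigl\{h^0(\cI_Z(d))-\alpha,\ h^0(\cI_{\Res Z}(d-1))\bigr\}.
\end{equation}

The next statement is the differential Horace lemma for double points \cite{AH00}. We include a proof of the version we use.

\begin{lemma}\label{lem:diff}
Let $P_1,\dots,P_u\in H\setminus Z$ be distinct points. Suppose no nonzero form of degree $d$ on $H$ vanishes on $(Z\cap H)\cup\{P_1,\dots,P_u\}$. Let $\widetilde Z$ be the union of $Z$ and $u$ general double points of $\PP^n$, and let $Z'=\Res Z\cup\bigcup_i(2P_i\cap H)$. Then
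\[
h^0(\cI_{\widetilde Z}(d))\le h^0(\cI_{Z'}(d-1)).
\]
\end{lemma}

\begin{proof}
Use coordinates $(x,y)$ with $y=(y_1,\dots,y_n)$. Write $P_i=[0,p_i]$ and $P_i(\tau)=[\tau,p_i]$. For $\tau\ne0$ let $K_\tau$ be the space of pairs $(g(y),h(x,y))$ of forms of degrees $d$ and $d-1$ such that $\tau g+xh$ vanishes on $Z$ and is singular at every $P_i(\tau)$. By semicontinuity, $\dim K_\tau\ge h^0(\cI_{\widetilde Z}(d))$.

For a pair in $K_\tau$, the form $g$ vanishes on $Z\cap H$, and at $(\tau,p_i)$ we have
\[
g+h=0,\qquad h+\tau\,\partial_xh=0,\qquad \nabla_yg+\nabla_yh=0 .
\]
Let $K_0$ be the limit of $K_\tau$ in the Grassmannian as $\tau\to0$, and let $(g,h)\in K_0$. Then $g$ vanishes on $Z\cap H$ and at each $P_i$, so $g=0$. Also $xh$ vanishes on $Z$, and both $h$ and $\nabla_yh$ vanish at each $P_i$. Thus $K_0$ embeds in $H^0(\cI_{Z'}(d-1))$.
\end{proof}

\begin{proposition}\label{prop:planes}
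Let $n\ge3$, let $\Pi_1,\dots,\Pi_m\subset\PP^n$ be distinct planes, and let $0<\theta<1/6$. The following holds for all sufficiently large $d$. Let $Z$ be a union of double points of $\PP^n$, of which $s_i\le\theta d^2$ are at general points of $\Pi_i$ for each $i$, and the remaining $r\ge0$ are at general points of $\PP^n$. Then $Z$ has maximal rank in degree $d$.
\end{proposition}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $m$. The case $m=0$ is Theorem~\ref{thm:AH}. Applying the inductive hypotheses with a slightly larger $\theta$, we may use them in all degrees from $d-3$ to $d$. The estimates below hold for large $d$, uniformly in the $s_i$.

It suffices to treat the last value of $r$ with $\deg Z\le N(d)$ and the first with $\deg Z\ge N(d)$. So assume $|\deg Z-N(d)|\le n$. Then $r$ has order $d^n$, which is enough for the $O(d^{n-1})$ specialisations made below.

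Choose a hyperplane $H$ containing $\Pi_m$ and no other $\Pi_i$. Put $s=s_m$ and $M(d)=N(d)-N(d-1)$. Consider a union of double points of $H$, of which $s$ are general on $\Pi_m$ and the others are general on $H$. It has maximal rank on $H$ in degrees $d$ and $d-1$. For $n=3$ this is Theorem~\ref{thm:AH}, since $H=\Pi_m$, and for $n\ge4$ it holds by induction on $n$.

\emph{Step 1.} Write
\[
M(d)=n(s+\alpha)+u,\qquad 0\le u<n .
\]
Then $\alpha\ge\delta d^{n-1}$ for a constant $\delta>0$; when $n=3$ this uses $\theta<1/6$. Specialise $\alpha$ of the $r$ free double points to general points of $H$, and apply Lemma~\ref{lem:diff} to $u$ further ones. The scheme on $H$ in that lemma has degree $M(d)$ and maximal rank, so the hypothesis holds. We obtain
\begin{equation}\label{eq:step1}
h^0(\cI_Z(d))\le h^0(\cI_{Y\cup R\cup A}(d-1)),
\end{equation}
where
\begin{itemize}
\item $Y\subset H$ consists of $s$ general reduced points of $\Pi_m$ and $u$ general double points of $H$;
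\item $A$ consists of $\alpha$ general reduced points of $H$;
\item $R$ consists of the double points on $\Pi_1,\dots,\Pi_{m-1}$ and the unused free double points.
\end{itemize}
Here $\deg(Y\cup R\cup A)=\deg Z-M(d)$. Therefore
\[
\deg R\ge N(d-1)-n-(s+\alpha+nu)\ge N(d-2),
\]
because $s+\alpha\le M(d)/n$. By induction on $m$ we get $h^0(\cI_R(d-2))=0$.

Suppose $Y\cup R$ is independent in degree $d-1$. Then \eqref{eq:simple} shows that the right side of \eqref{eq:step1} is $\max\{0,N(d)-\deg Z\}$, as required.

\emph{Step 2.} We prove that $Y\cup R$ is independent in degree $d-1$. Put $w=0$ if $n=3$, and $w=(n-1)s$ if $n\ge4$. Let $\beta\ge0$ be the largest integer with
\[
s+w+n(u+\beta)\le M(d-1).
\]
Specialise $\beta$ free double points of $R$ to general points of $H$, and let $R'$ be the rest of $R$.

The trace of the resulting scheme is the union of $Y$ and $\beta$ double points of $H$. It is independent in degree $d-1$. For $n=3$ this is because its reduced points are general in $H$. For $n\ge4$ it is because doubling them inside $H$ gives a scheme of maximal rank and of degree $n(s+u+\beta)\le M(d-1)$.

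The residual is $R'\cup A'$, where $A'$ consists of $\beta$ general points of $H$. Its degree is at most
\[
\bigl(N(d-1)+n-\alpha\bigr)-\bigl(M(d-1)-w-n\bigr)=N(d-2)+2n+w-\alpha\le N(d-2).
\]
By induction on $m$, the scheme $R'$ has maximal rank in degrees $d-2$ and $d-3$. Also $\beta\le M(d-1)/n\le M(d-2)$. Hence \eqref{eq:simple} gives
\[
h^0(\cI_{R'\cup A'}(d-2))=N(d-2)-\deg R'-\beta .
\]
So the residual is independent in degree $d-2$. The claim follows from \eqref{eq:horace} and semicontinuity.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}\ref{it:high}}

Fix $m=9c$ distinct planes $\Pi_1,\dots,\Pi_m\subset\PP V$, and let $d$ be large.

\emph{The lengths.} Put $a=\lfloor5d/9\rfloor$, and define $b$ and $p$ as in Lemma~\ref{lem:link}. Choose an integer $t=6g+1$ with $p+1\le t\le a(a+3)/2$. Then $t\le0.16\,d^2$. Set
\[
s_i=\begin{cases} t-g=5g+1,& 1\le i\le7c,\\ t-1=6g,& 7c<i\le9c.\end{cases}
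\]
We have $t=a^2/2+O(a)$, $b=4a/5+O(1)$ and $s_i\ge5t/6$. So $z_i=s_i+t-ab$ satisfies
\[
z_i\ge\tfrac7{60}a^2-O(a)\ge0,\qquad s_i+z_i\ge\tfrac8{15}a^2-O(a)\ge p .
\]
Thus Lemma~\ref{lem:link} applies to $(s_i,t)$. It provides sets $S_i,T_i\subset\Pi_i$ of sizes $s_i$ and $t$, and a form
\[
f_i=\sum_{P\in S_i}v_P^d=\sum_{P\in T_i}v_P^d .
\]
Put $r=k-\sum s_i$, which is positive because $n\ge3$. We shall also choose vectors $w_1,\dots,w_r\in V$.

\emph{The points.} Call a \emph{pattern} a choice of one of $\emptyset,S_i,T_i$ for each $i$, together with a subset of the $[w_j]$, such that the total number of points is $k$. We claim that the data can be chosen so that, for every pattern, the double points at these $k$ points impose $(n+1)k$ independent conditions in degree $d$.

For a single pattern this is a dense open condition on its points, by Proposition~\ref{prop:planes} with $\theta=0.16$. There are finitely many patterns, and none uses both $S_i$ and $T_i$. For each pattern using $S_1$, the values of $S_1$ that can be completed to an independent configuration form a dense open set. The same holds for $T_1$. By Lemma~\ref{lem:link} we can choose $S_1$ and $T_1$ in all of these open sets. For each pattern, independence is then a dense open condition on the remaining points. We continue with $(S_2,T_2),\dots,(S_m,T_m)$, and finally take the $w_j$ general. This proves the claim.

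Each pattern now determines, up to scale, one form of degree $d$ singular at its points. Choose $\ell$ so that none of these forms vanishes at $\ell$.

\emph{The linear space.} Define a linear map
\[
\lambda\colon\CC^{m+r}\to U_\ell,\qquad (x,y)\longmapsto\sum_{i=1}^m x_if_i+\sum_{j=1}^r y_jw_j^d .
\]
We show that $\lambda(x,y)\notin B_\ell$ if at most $c$ coordinates of $(x,y)$ vanish. Among the vanishing coordinates, suppose $j_1$ are $x_i$ with $i\le7c$, $j_2$ are $x_i$ with $i>7c$, and $j_3$ are $y_j$. Expand each surviving $f_i$ using $S_i$. The number of summands falls short of $k$ by
\[
(5j_1+6j_2)\,g+(j_1+j_3).
\]
Replacing $S_i$ by $T_i$ adds $g$ summands if $i\le7c$, and one summand if $i>7c$. Now
\[
5j_1+6j_2\le6c\le7c-j_1,\qquad j_1+j_3\le c\le2c-j_2 .
\]
So there are enough surviving indices of each kind to reach exactly $k$ summands. The resulting expression is supported on a pattern, and all its coefficients are nonzero. Lemma~\ref{lem:etale} gives $\lambda(x,y)\notin B_\ell$.

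Hence $\lambda^{-1}(B_\ell)$ lies in a union of coordinate subspaces of codimension $c+1$. Let $B_0$ be an irreducible component of $B_\ell$. Then $\lambda^{-1}(B_0)$ contains $0$, so its codimension is at most $\codim B_0$. Therefore $\codim B_0>c$. \qed

\section{Ternary forms}\label{sec:plane}

Throughout this section $n=2$, $d\ge9$ is divisible by $3$, and $k=d(d+3)/6$.

\subsection{Nodal curves}

Call a set $D$ of $k$ points of $\PP^2$ \emph{good} if the forms of degree $d$ singular along $D$ are the multiples of a single irreducible form $G_D$.

We use the following theorem of E.~Arbarello and M.~Cornalba \cite{ArC}; see also \cite[Cor.~3.8]{Tre}. If $\delta\le d(d+3)/6$, $\delta\le\binom{d-1}{2}$ and $(d,\delta)\ne(6,9)$, then $\delta$ general points are the nodes of an irreducible nodal curve of degree $d$. Together with Theorem~\ref{thm:AH}, this shows that a general $D$ is good.

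\begin{lemma}\label{lem:short}
The set $B_\ell$ does not contain the image of $\sigma_{k-2}$ in $U_\ell$.
\end{lemma}

\begin{proof}
It is enough to prove this for one $\ell$. We apply Lemma~\ref{lem:link} with $z=0$.

Suppose $d\ge12$. Take $a=\lfloor d/2\rfloor+1$, so that $b$ is $a+1$ or $a+2$. Put $t=\lceil ab/2\rceil+1$ and $s=ab-t$. Then $p\le s\le t-2$ and $t\le a(a+3)/2$. Also
\[
t\le\frac{(d+3)^2}{8}+\frac32\le k,
\]
because $(d+3)(d-9)\ge36$. Choose $S$ and $T$ so that $T$ extends to a good set $D$, and choose $\ell$ with $G_D(\ell)\ne0$. The form $\sum_{P\in D}v_P^d$ has rank at most $k-t+s\le k-2$. Its class lies outside $B_\ell$ by Lemma~\ref{lem:etale}.

Suppose $d=9$, so $k=18$. Take $a=5$, $b=7$, $s=17$ and $t=18$, with $T$ good. The irreducible curve $G_T=0$ has intersection number $45$ with the smooth quintic containing $S\cup T$. Since $2\cdot18+17>45$, there is a point $[\ell]\in S$ with $G_T(\ell)\ne0$. Modulo $\ell^d$, the form $\sum_{P\in T}v_P^d$ is a sum of $16$ powers. Its class again lies outside $B_\ell$.
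\end{proof}

Let $E$ be a set of $k-1$ points such that $E\cup\{[\ell]\}$ is good. The forms of degree $d$ that are singular along $E$ and vanish at $[\ell]$ form a three-dimensional space $\cN$. It defines a rational map $\pi\colon\PP V\dashrightarrow\PP\cN^*$.

\begin{lemma}\label{lem:curve}
Suppose $\pi$ is dominant. Then every curve in $\PP\cN^*$ contains a point $\pi(Q)$, where $Q$ is not a base point of $\cN$ and is isolated in its fibre.
\end{lemma}

\begin{proof}
Let $G_0,G_1,G_2$ be a basis of $\cN$, and let $h$ be an equation of the curve. The nonzero form $h(G_0,G_1,G_2)$ vanishes at $[\ell]$. Let $\Gamma$ be an irreducible component of its zero set passing through $[\ell]$.

Suppose a two-dimensional subspace of $\cN$ vanishes on $\Gamma$. For a form vanishing on $\Gamma$, being singular at $[\ell]$ is at most one linear condition. So this subspace contains $G_{E\cup\{[\ell]\}}$. That form is irreducible, hence $\Gamma$ has degree $d$. But then the forms of degree $d$ vanishing on $\Gamma$ span only one dimension, a contradiction.

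Thus $\pi$ is generically defined and nonconstant on $\Gamma$. A dominant rational map of surfaces contracts only finitely many curves. So a general $Q\in\Gamma$ has the required properties.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}\ref{it:plane}}

Fix $\ell$, and suppose $B_\ell$ has an irreducible component $B_0$ of codimension at most $2$. We use the same symbol for a form and its class in $U_\ell$.

\emph{Step 1: a point of $B_0$ with general support.}
Choose general $v_1,\dots,v_k\in V$, and let $D=\{[v_1],\dots,[v_k]\}$. Then $D$ is good and $G_D(\ell)\ne0$. By homogeneity of $\PP^2$, the set $D$ remains good when any one of its points is replaced by $[\ell]$.

Let $\Lambda\subset U_\ell$ be the space with basis $v_1^d,\dots,v_k^d$. An irreducible component of $B_0\cap\Lambda$ has dimension at least $k-2$. By Lemma~\ref{lem:etale} it lies in a coordinate hyperplane. By Lemma~\ref{lem:short} and the generality of the $v_i$, no coordinate subspace of dimension $k-2$ is contained in $B_\ell$. So the component lies in exactly one coordinate hyperplane. After renumbering and rescaling, we obtain
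\[
F_0=v_1^d+\dots+v_{k-1}^d\in B_0 .
\]

\emph{Step 2: a curve of normal directions.}
Put $\mathbf v=(v_1,\dots,v_{k-1})$, and define $\varphi\colon V^{k-1}\to U_\ell$ by $\varphi(\mathbf a)=\sum a_i^d$. Let $W\subset U_\ell$ be the image of $v_k^{d-1}V$. The differential of $\psi_\ell$ at $(v_1,\dots,v_k)$ is bijective. Therefore
\[
(\mathbf a,w)\longmapsto\varphi(\mathbf a)+w
\]
identifies a small ball around $(\mathbf v,0)$ in $V^{k-1}\times W$ with an analytic neighbourhood of $F_0$. We work in these coordinates.

By Lemma~\ref{lem:short}, the set $B_0$ does not contain the submanifold $\{w=0\}$, which is Zariski dense in the image of $\sigma_{k-1}$. Hence
\[
\dim\bigl(B_0\cap\{w=0\}\bigr)\le3k-4 .
\]
Blow up $\{w=0\}$, and let $\widetilde B_0$ be the strict transform of $B_0$. It has pure dimension at least $3k-2$. So its intersection with the exceptional divisor has pure dimension at least $3k-3$. This intersection maps onto $B_0\cap\{w=0\}$. Its fibre over $(\mathbf v,0)$ is therefore a nonempty closed analytic subset of $\PP W$ of positive dimension, and so contains an algebraic curve.

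Let $E=\{[v_1],\dots,[v_{k-1}]\}$, and let $\operatorname{pr}\colon U_\ell\to W$ be the projection along the image of $d\varphi_{\mathbf v}$. Then $W^*=\cN$ and $\pi([q])=[\operatorname{pr}(q^d)]$. The map $q\mapsto\operatorname{pr}(q^d)$ has bijective differential at $v_k$, so $\pi$ is dominant. By Lemma~\ref{lem:curve} there is a point $Q$, outside the base locus and isolated in its $\pi$-fibre, such that the normal direction $y=\pi(Q)$ at $(\mathbf v,0)$ belongs to $\widetilde B_0$.

\emph{Step 3: nearby points have isolated decompositions.}
Choose a linear form $\mu$ on $W$ that does not vanish at $y$. Then $(\mathbf a,[w],\mu(w))$ are coordinates on the blow-up, and $(\mathbf v,y,0)\in\widetilde B_0$.

Represent the points of $\PP V$ near $Q$ by vectors $q$ in an affine plane of $V$. For $\mathbf a$ near $\mathbf v$ and small $\tau\in\CC$, write
\[
\varphi(\mathbf a)+\tau q^d=\varphi(\mathbf a')+w .
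\]
When $\tau=0$ we have $\mathbf a'=\mathbf a$ and $w=0$. So $w=\tau\,\Phi(\mathbf a,q,\tau)$ with $\Phi$ holomorphic, and $\Phi(\mathbf v,q,0)=\operatorname{pr}(q^d)$. We obtain a holomorphic map to the blow-up,
\[
\Theta(\mathbf a,q,\tau)=\bigl(\mathbf a',\,[\Phi],\,\tau\mu(\Phi)\bigr),
\]
between manifolds of dimension $3k$.

Near $(\mathbf v,Q,0)$, the equation $\Theta=(\mathbf v,y,0)$ forces $\tau=0$, then $\mathbf a=\mathbf v$, and then $\pi([q])=y$, which means $[q]=Q$. Thus $(\mathbf v,Q,0)$ is isolated in its fibre. It follows that $\Theta$ is open, with finite fibres, on a neighbourhood of this point.

The points of $\widetilde B_0$ off the exceptional divisor accumulate at $(\mathbf v,y,0)$. So one of them equals $\Theta(\mathbf a,q,\tau)$, with $(\mathbf a,q,\tau)$ in this neighbourhood and $\tau\ne0$. For $\tau\ne0$, the map $(q,\tau)\mapsto\tau^{1/d}q$ is a local analytic isomorphism to $V$. Hence $(\mathbf a,\tau^{1/d}q)$ is an isolated point of the fibre of $\psi_\ell$ over a point of $B_0$. This contradicts the definition of $B_\ell$. \qed

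\begin{thebibliography}{99}

\bibitem{AH95} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{AH00} J.~Alexander and A.~Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000), 303--325.

\bibitem{AnC} E.~Angelini and L.~Chiantini, \emph{On the identifiability of ternary forms}, Linear Algebra Appl. \textbf{599} (2020), 36--65.

\bibitem{ArC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem{BCCGO} A.~Bernardi, E.~Carlini, M.~V.~Catalisano, A.~Gimigliano and A.~Oneto, \emph{The Hitchhiker guide to: secant varieties and tensor decomposition}, Mathematics \textbf{6} (2018), 314.

\bibitem{BOS} A.~Bernardi, A.~Oneto and P.~Santarsiero, \emph{Decomposition loci of tensors}, arXiv:2407.18138.

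\bibitem{BO} M.~C.~Brambilla and G.~Ottaviani, \emph{On the Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra \textbf{212} (2008), 1229--1251.

\bibitem{CCO} E.~Carlini, M.~V.~Catalisano and A.~Oneto, \emph{Waring loci and the Strassen conjecture}, Adv. Math. \textbf{314} (2017), 630--662.

\bibitem{Fla} C.~Flavi, \emph{Decompositions of powers of quadrics}, arXiv:2411.03161.

\bibitem{KKR} G.~Kapustka, M.~Kapustka and K.~Ranestad, \emph{Variety of apolar schemes to powers of quadrics}, arXiv:2409.13352.

\bibitem{MO} B.~Mourrain and A.~Oneto, \emph{On minimal decompositions of low rank symmetric tensors}, arXiv:1805.11940.

\bibitem{Tre} R.~Treger, \emph{Plane curves with nodes}, Canad. J. Math. \textbf{41} (1989), 193--212.

\bibitem{Ven} E.~Ventura, \emph{Real rank boundaries and loci of forms}, arXiv:1708.03078.

\end{thebibliography}

\end{document}
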